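\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{proof}[1][]{\begin{trivlist}
\item[\hspace{\labelsep}{\bf Proof#1:}]}{\hfill\rule{2mm}{2mm}\end{trivlist}}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\cS}{\mathcal S}

\begin{document}
\title{Adiabatic Rotation Connects All Sparse Stabilizer Codes at Constant Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that adiabatic rotation can prepare, encode and interconvert all
low-density parity-check (LDPC) stabilizer codes. Any two such codes on $n$
qubits with the same number of logical qubits are joined by a path of
bounded-degree Hamiltonians on polynomially many qubits. Along the path the
gap is at least one on the whole Hilbert space, the ground state degeneracy
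is fixed, and the distance is at least a constant fraction of the smaller of
the two distances. The evolution takes time $O(\log n)$, which is optimal,
and implements any prescribed logical Clifford map. For codes that are local
on a lattice of side $L$, the path can instead be made geometrically local
in a lattice of higher dimension, with optimal time $O(L)$. No other
stabilizer codes can be reached by bounded-degree Hamiltonians.
\end{abstract}

\maketitle

\section*{I. Introduction}

A path of local Hamiltonians whose gap stays open prepares a state and
shields it from excitation at the same time. Siu \cite{siu} proposed
building such paths from adiabatic rotations, in which a driving term is
turned while the rest of the Hamiltonian is held fixed. The method gives the
cluster state in constant time and a toric code state in time $O(\sqrt n)$,
matching the interpolation of \cite{hamma}. The constant gap of the toric
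code path is established within the sector that the evolution explores. Our
main result is that rotations reach every stabilizer code that is the ground
space of any bounded-degree Hamiltonian, with a constant gap on the whole
Hilbert space and in optimal time. This covers fracton codes \cite{haah},
good quantum LDPC codes \cite{good} and codes that are not of CSS type.

Earlier work is either specific to a model or gives up sparsity.
Constant-gap deformations are known for surface and color codes
\cite{cesare}, and sequential circuits generate a number of other gapped
phases \cite{sequential}. Holonomic schemes apply to general stabilizer
codes \cite{oreshkov}, but their terms can grow to high weight
\cite{zheng}. The same happens when one conjugates a Hamiltonian through an
encoding circuit of logarithmic depth \cite{moore}. The closest general
results concern rewiring. Colladay and Mueller \cite{colladay} connect any
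two stabilizer codes by replacing one check at a time. Huang and Newman
\cite{huang} do so without losing distance, and remark that this may
require checks of high weight. Our theorem shows that it does not, given
polynomially many ancillas. LDPC codes can also be interfaced by surgery
\cite{gauging,adapters}, which uses measurement and feedback. To our
knowledge no gapped bounded-degree path of any length was known for general
LDPC codes.

In Section II we state the theorem and reduce it to finding a sequence of
constant-depth Clifford circuits that passes only through sparse codes. In
Section III we represent an arbitrary, possibly dense, code by a sparse one.
This static construction is not new in kind. It is a version on trees of the
layer codes of Williamson and Baspin \cite{layer}, recently extended to
non-CSS codes by Yuan and Baspin \cite{noncss}. It combines thickening
\cite{hastings}, gauging \cite{gauging} and the folded surface code
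\cite{folded}.

The new step comes in Section IV. There we show that the representation can
be grown out of a sparse code, and then carried through an arbitrary
Clifford circuit, by constant-depth moves. Section V assembles the path. In
Section VI we treat lattices, and prove that neither the time nor the class
of codes can be improved. We close with the costs of the construction and
the questions it leaves open.

\section*{II. The basic formulation}

A list $G$ of commuting Pauli operators, called checks, that does not
generate $-1$ defines a code. The code is the ground space of
\begin{equation}
H_G=\sum_{g\in G}\frac{1-g}{2}.
\end{equation}
The list is $w$-\emph{sparse} if each check acts on at most $w$ qubits and
each qubit is in at most $w$ checks. We fix $w$, allow all constants to
depend on it, and write ``sparse'' for $O(1)$-sparse. A matrix is sparse if
it has $O(1)$ nonzero entries in each row and column.

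\begin{theorem}\label{main}
Let $G,G'$ be $w$-sparse lists on $n$ qubits, each encoding $k$ qubits. Let
$U$ be any Clifford unitary taking the first code onto the second. There is
a continuous, piecewise smooth path $H(t)$, $0\le t\le T=O(\log n)$, on
these qubits and $O(n^6\log n)$ ancillas, with the following properties.
\begin{enumerate}
\item[(a)] $H(0)$ and $H(T)$ are $H_G$ and $H_{G'}$, plus $(1-Z)/2$ on each
ancilla.
\item[(b)] Each term acts on $O(1)$ qubits and has norm and time derivative
$O(1)$. All terms fit on one fixed interaction graph of bounded degree.
\item[(c)] For every $t$, the ground space has dimension exactly $2^k$ and
the gap is at least $1$.
\item[(d)] If $k\ge1$ and the two codes have distances $d,d'$, every ground
space is a code of distance $\Omega(\min(d,d'))$.
\item[(e)] The Schr\"odinger evolution takes $\ket\psi\ket{0\dots0}$ to
$U\ket\psi\ket{0\dots0}$ for every code state $\ket\psi$, exactly, up to a
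global phase.
\end{enumerate}
\end{theorem}

Taking $G=\{Z_{k+1},\dots,Z_n\}$ gives an adiabatic encoder for any LDPC
code. For $k=0$ it prepares any sparse stabilizer state through unique
ground states.

The path is made of two kinds of step. A \emph{relabeling} interpolates
linearly, in unit time, between two lists that generate the same group. All
terms commute, and a joint eigenstate outside the code violates a check of
each list. So the gap is at least $1$ and code states are stationary.

A \emph{rotation} is a parallel form of the step used in \cite{siu}:
\begin{equation}\label{rotation}
H(\theta)=H_0+\sum_\mu\frac{1-g_\mu\cos\theta-g'_\mu\sin\theta}{2},
\qquad 0\le\theta\le\frac\pi2 .
\end{equation}
Here the Pauli operator $g'_\mu$ anticommutes with the check $g_\mu$. Both
commute with the other pairs and with the remaining checks, which make up
$H_0$. Then $H(\theta)=R(\theta)H(0)R(\theta)^\dagger$ with
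$R(\theta)=\prod_\mu\exp(\theta g'_\mu g_\mu/2)$, so the spectrum is
constant.

Let $\theta$ advance uniformly for a time $\tau$. In the rotating frame each
pair has the constant Hamiltonian $(1-g_\mu-i\dot\theta g'_\mu g_\mu)/2$,
whose two levels differ by $(1+\dot\theta^2)^{1/2}$. Choose
$\tau=\frac\pi2\sqrt{16j^2-1}$ for a fixed integer $j\ge1$. Each pair then
completes $j$ full precessions, and up to a phase the evolution acts on the
ground space as
\begin{equation}\label{transport}
R(\pi/2)\ket\psi=\prod_\mu\frac{1+g'_\mu}{\sqrt2}\ket\psi .
\end{equation}
The tuning serves only to make (e) exact. The pairs are independent
two-level systems with unit gap, and a Gevrey-smooth ramp gives each an
error $\exp(-\Omega(\tau^\gamma))$ for some $\gamma>0$ \cite{nenciu}. With
such ramps, any sufficiently large $\tau={\rm polylog}(n/\epsilon)$ gives
total error $\epsilon$.

We call a constant-depth Clifford circuit a \emph{move} if it takes one code
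with a sparse list of checks onto another. A move may take up or release
ancillas in single-qubit states. The next claim is a variant of adiabatic
gate teleportation \cite{bacon}.

\begin{claim}\label{gadget}
Every move is implemented by $O(1)$ relabelings and rotations of sparse
lists, with one helper ancilla per gate. The distance changes by at most a
constant factor during these steps.
\end{claim}
\begin{proof}
Up to a phase, the circuit is a product of $O(1)$ layers of gates
$e^{-i\pi\Pi_\mu/4}$. In each layer the $\Pi_\mu$ are Pauli operators of
weight at most two with disjoint supports. Give each gate a helper in
$\ket0$, and rotate its check through
\[
Z_\mu\to X_\mu\Pi_\mu\to Y_\mu\to Z_\mu .
\]
Before each rotation $g_\mu\to g'_\mu$, relabel by multiplying $g_\mu$ into
every other check that anticommutes with $g'_\mu$. This gives the
commutation relations needed in (\ref{rotation}). A check spreads only over
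the gates it met at the start of the layer, so the lists stay sparse. By
(\ref{transport}), each gadget produces
\[
2^{-3/2}(1+Z)(1+Y)(1+X\Pi)\ket0\ket\psi=\ket0\,e^{-i\pi\Pi/4}\ket\psi .
\]
At the end, relabel to the given sparse list of the target code. Every
intermediate ground space is the image of the initial one under a
constant-depth circuit, which changes the distance by at most a constant
factor.
\end{proof}

The last relabeling keeps the constants from accumulating over many moves.
It therefore suffices to connect the two codes by $O(\log n)$ moves, through
codes that are uniformly sparse and have large distance.

\section*{III. The layered code}

Until Section V we ignore signs. Pauli operators are then vectors over
$\mathbb F_2$, the form $\ip{\cdot}{\cdot}$ equals $1$ on anticommuting
pairs, and a code is an isotropic subspace.

Fix a \emph{base code} on $N$ qubits $q$, with Pauli space $P$ and
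independent checks $\sigma_1,\dots,\sigma_m$ that span a subspace $\sigma$.
It may be dense. Let $\sigma_{qi}$ be the part of $\sigma_i$ on qubit $q$,
and put $\omega_q(i,j)=\ip{\sigma_{qi}}{\sigma_{qj}}$. Thus
$\omega_q(i,i)=0$ and $\sum_q\omega_q(i,j)=0$.

Sets of vertices or edges of a graph are treated as binary vectors, or as
binary functions. We write $\partial e$ for the sum of the endpoints of an
edge, $\delta$ for the transpose of $\partial$, and $\one$ for the sum of
all vertices. All trees have bounded degree.

\emph{Patches.} Let $\Gamma$ be a tree with $\nu$ vertices, and let
$\mathcal V,\mathcal E$ be the spaces spanned by its vertices and edges.
Replace each base qubit $q$ by a patch of qubits $(q;u,v)$ and $(q;e,f)$,
indexed by ordered pairs of vertices and of edges. Put
\[
M=(\mathcal V\otimes\mathcal V)\oplus(\mathcal E\otimes\mathcal E),\qquad
(\phi\otimes a,\ \phi'\otimes a')=(\phi\cdot a')(\phi'\cdot a),
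\]
where the form is defined on each summand and the summands are orthogonal.
The Pauli space of all patches is $P\otimes M$. Here
$X_q\otimes(u\otimes v)$ is $X$ on qubit $(q;u,v)$, while
$Z_q\otimes(u\otimes v)$ is $Z$ on qubit $(q;v,u)$, and likewise for edges.

The patch checks are $\xi\otimes\Delta(v\otimes e)$ for
$\xi\in\{X_q,Z_q\}$, where
\[
\Delta(\phi\otimes e)=\delta\phi\otimes e+\phi\otimes\partial e .
\]
Call their span $\cS$. They commute, because the two terms contribute
equally to the pairing of $\Delta(v\otimes e)$ with
$\Delta(v'\otimes e')$. They are independent, because $\partial$ is
injective on a tree. For any vertex $a$, the vector $\one\otimes a$ is
orthogonal to the image of $\Delta$ and pairs to $1$ with itself. Since
$\dim M=2\nu(\nu-1)+1$, it follows that
\begin{equation}\label{patchlogical}
\cS^\perp=\cS\oplus\big(P\otimes(\one\otimes a)\big).
\end{equation}
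Let $\rho_a:P\otimes M\to P$ be the pairing with $\one\otimes a$ in the
second factor. It vanishes on $\cS$ and sends
$\xi\otimes(\phi\otimes v)$ to $\phi(a)\xi$. On $\cS^\perp$ it does not
depend on $a$, since $\one\otimes\partial e=\Delta(\one\otimes e)$.

\emph{Layers.} Let $\Lambda$ be the Cartesian product of two trees. Give
each check $i$ a copy of the graph $\Lambda\times\Gamma$, called its layer,
with a qubit on every edge. We call these qubits links and denote them by
$(i;\epsilon,v)$ and $(i;r,e)$, where $r$ is a vertex and $\epsilon$ an edge
of $\Lambda$. From now on $\phi=(\phi_i)$ is a function on the vertices of
all layers, and $\delta\phi$ is a function on links.

A Pauli operator on the whole system is a triple $(x,y,z)$. The vectors
$x,z$ are its $X$ and $Z$ parts on the links, and $y\in P\otimes M$. Given a
linear map $\phi\mapsto p\phi\in P\otimes M$ and a bilinear form $b$, define
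\begin{equation}\label{code}
S(p,b)=\Big\{(\delta\phi,\ p\phi+s,\ z):\ \phi\text{ arbitrary},\ s\in\cS,\
z\cdot\delta\phi'=b(\phi,\phi')+\ip{s}{p\phi'}\ \text{ for all }\phi'\Big\}.
\end{equation}

\emph{Placements.} A placement assigns a vertex $\alpha_i\in\Gamma$ to each
check and a vertex $\beta_q\in\Lambda$ to each base qubit. It also assigns
to each pair $i\ne j$ a set $c_{ij}=c_{ji}$ of edges of $\Lambda$ with
\[
\partial c_{ij}=\sum_q\omega_q(i,j)\,\beta_q .
\]
Orient the edges of $\Lambda$. Let $\epsilon_{ij}$ be the head of $\epsilon$
if $i<j$ and its tail if $i>j$. The \emph{layered code} of the placement is
$S=S(p,b)$ with
\begin{align}
p\phi&=\sum_{i,q}\sigma_{qi}\otimes\big(\phi_i(\beta_q,\cdot)\otimes\alpha_i\big),
\label{p}\\
b(\phi,\phi')&=\sum_{i\ne j}\ \sum_{\epsilon\in c_{ij}}
\phi_i(\epsilon_{ij},\alpha_j)\,\delta\phi'_j(\epsilon,\alpha_i).\label{b}
\end{align}
If $\Gamma$ and $\Lambda$ are single points, $S$ is the base code itself.

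For any functions $F,F'$ on the vertices of $\Lambda$,
\begin{equation}\label{leibniz}
F(\epsilon_{ij})\,\delta F'(\epsilon)+F'(\epsilon_{ji})\,\delta F(\epsilon)
=(FF')\cdot\partial\epsilon .
\end{equation}
Summing over $\epsilon\in c_{ij}$ gives
\begin{equation}\label{gram}
b(\phi,\phi')+b(\phi',\phi)
=\sum_{i\ne j}\sum_q\omega_q(i,j)\,\phi_i(\beta_q,\alpha_j)\,\phi'_j(\beta_q,\alpha_i)
=\ip{p\phi}{p\phi'} .
\end{equation}
In the pairing of two elements of (\ref{code}), the terms containing $s$ or
$s'$ cancel in pairs, and the rest cancel by (\ref{gram}). So $S$ is
isotropic.

Call a placement \emph{admissible} if the following hold.
\begin{enumerate}
\item[(i)] For each $q$ and $a\in\Gamma$, only $O(1)$ checks $i$ have
$\alpha_i=a$ and $\sigma_{qi}\ne0$.
\item[(ii)] For each $i$ and $r\in\Lambda$, only $O(1)$ qubits $q$ have
$\beta_q=r$ and $\sigma_{qi}\neq0$.
\item[(iii)] Either $c=0$ or $\alpha$ is injective.
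\end{enumerate}
For a sparse base code, (i) and (ii) are automatic. For a dense base code,
all three hold if $\alpha$ is injective and each vertex of $\Lambda$ holds
$O(1)$ base qubits.

\begin{claim}\label{sparse}
The layered code of an admissible placement has a sparse list of checks.
\end{claim}
\begin{proof}
We use three families. In the first, $\phi$ is a single vertex $(r,v)$ of
layer $i$, $s=0$, and
\[
z=\sum_{j\ne i:\ \alpha_j=v}\ \ \sum_{\epsilon\in c_{ij}:\ \epsilon_{ij}=r}
(j;\epsilon,\alpha_i).
\]
In the second, $\phi=0$, $s=\xi\otimes\Delta(v\otimes e)$ with
$\xi\in\{X_q,Z_q\}$, and
\[
z=\sum_{i:\ \alpha_i=v}\ip{\xi}{\sigma_{qi}}\,(i;\beta_q,e).
\]
By (\ref{p}) and (\ref{b}), both satisfy the constraint in (\ref{code}).
Modulo these two families, any element of $S$ has the form $(0,0,z)$ with
$z$ a cycle. The cycles of a product of trees are generated by its squares,
which form the third family.

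In the first family, (ii) bounds the weight of $p\phi$, and (i) bounds the
number of checks on a patch qubit. By (iii), $z$ has bounded weight and each
link lies in at most one such $z$. In the second family, (i) bounds the
weight of $z$, and (ii) bounds the number of checks on a link. All other
parts are sparse because the trees have bounded degree.
\end{proof}

\begin{claim}\label{logical}
Every element of $S^\perp$ has the form $(\delta\phi,y,z)$ with
$y+p\phi\in\cS^\perp$. Its label $\lambda=\rho_a(y+p\phi)$ defines a
symplectic isomorphism $S^\perp/S\to\sigma^\perp/\sigma$. The distance of
$S$ is at least $\nu/2$. If $\Lambda$ is a point, it is also at least the
distance of the base code.
\end{claim}
\begin{proof}
Let $(x,y,z)\in S^\perp$. Commuting with all cycles forces $x=\delta\phi$.
Commuting with the second family then says $\ip{s}{y+p\phi}=0$ for all
$s\in\cS$. Let $\one_i$ be the indicator of layer $i$, so that
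$p\one_i=\sigma_i\otimes(\one\otimes\alpha_i)$. Since $b(\phi',\one_i)=0$,
Eq.~(\ref{gram}) gives $b(\one_i,\phi')=\ip{p\one_i}{p\phi'}$. Commuting
with an element of $S$ built from $\one_i$ therefore says
$\ip{\sigma_i}{\lambda}=0$. The function $\phi$ is determined up to sums of
the $\one_i$, so $\lambda\in\sigma^\perp$ is determined modulo $\sigma$.

If $\lambda\in\sigma$, we can choose $\phi$ so that $y+p\phi\in\cS$, by
(\ref{patchlogical}). The operator then differs from an element of $S$ by
some $(0,0,z')\in S^\perp$. Such a $z'$ is a cycle, so the operator is in
$S$. Conversely, given $\lambda\in\sigma^\perp$, put
$y=\lambda\otimes(\one\otimes a)$. The functional $\ip{y}{p\phi'}$ vanishes
on each $\one_i$, so it equals $z\cdot\delta\phi'$ for some $z$. Then
$(0,y,z)$ lies in $S^\perp$ and has label $\lambda$. These representatives
pair in the same way as their labels.

Now suppose $\lambda\notin\sigma$. For every vertex $a$ of $\Gamma$,
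\begin{equation}\label{slice}
\lambda=\rho_a(y)+\sum_{i,q}\phi_i(\beta_q,a)\,\sigma_{qi}.
\end{equation}
If $x$ vanishes on all links $(i;\epsilon,a)$, then each $\phi_i(\cdot,a)$
is constant. The sum in (\ref{slice}) then lies in $\sigma$, and $\rho_a(y)$
is a nontrivial logical operator of the base code. Its component on $q$
depends only on the qubits $(q;a,v)$ and $(q;v,a)$. When $\Lambda$ is a
point there are no such links, and this proves the last assertion.

In general, for each $a$ the operator acts on a link $(i;\epsilon,a)$ or on
a patch qubit that has $a$ as an index. No qubit is counted for more than
two values of $a$, so the weight is at least $\nu/2$.
\end{proof}

\section*{IV. Moving the layers}

Most of our moves come from a single circuit.

\begin{claim}\label{shear}
Let $h$ be a sparse linear map from link vectors to $P\otimes M$. Let $Q$ be
a sparse bilinear form on link vectors with
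$Q(x,x')+Q(x',x)=\ip{hx}{hx'}$. There is a constant-depth Clifford circuit
taking $S(p,b)$ to $S(p+h\delta,\tilde b)$, where
\begin{equation}\label{newb}
\tilde b(\phi,\phi')=b(\phi,\phi')+\ip{p\phi}{h\delta\phi'}
+Q(\delta\phi,\delta\phi').
\end{equation}
The combination $y+p\phi$, formed with the current $p$, is unchanged.
\end{claim}
\begin{proof}
For each link, apply its image under $h$ as a Pauli operator controlled on
that link. Each gate overlaps $O(1)$ others, so the gates can be ordered in
$O(1)$ rounds. The circuit sends $(x,y,z)$ to $(x,y+hx,\tilde z)$ with
\[
\tilde z\cdot x'=z\cdot x'+\ip{y}{hx'}+Q_0(x,x'),
\]
where the sparse form $Q_0$ records the ordering. The map is symplectic, so
$Q_0$ obeys the same condition as $Q$. Hence $Q+Q_0$ is symmetric and
sparse, and a constant-depth circuit of controlled-$Z$ and phase gates on
the links replaces $Q_0$ by $Q$. Substituting in (\ref{code}) gives the
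result.
\end{proof}

The first three moves let a layered code follow a circuit on its base code,
however dense the base code becomes.

\begin{claim}\label{dense}
Let $\alpha$ be injective and the placements admissible. Each of the
following is carried out by a move.
\begin{enumerate}
\item[(1)] Shift each $\beta_q$, for any set of base qubits, along an edge
$\epsilon^q$, and add $\omega_q(i,j)\,\epsilon^q$ to every $c_{ij}$.
\item[(2)] Replace the $c_{ij}$ by any others with the same boundaries.
\item[(3)] Apply Clifford gates to disjoint single base qubits, or pairs of
base qubits that share a vertex of $\Lambda$.
\end{enumerate}
Moves (1) and (2) preserve the label $\lambda$. Move (3) applies the same
gates to it.
\end{claim}
\begin{proof}
(1) Let $q$ range over the shifted qubits. Apply Claim \ref{shear} with
\begin{align*}
hx&=\sum_{i,q}\sigma_{qi}\otimes\big(x(i;\epsilon^q,\cdot)\otimes\alpha_i\big),\\
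Q(x,x')&=\sum_{i\ne j}\sum_q\omega_q(i,j)\,[\beta_q\ne\epsilon^q_{ij}]\,
x(i;\epsilon^q,\alpha_j)\,x'(j;\epsilon^q,\alpha_i),
\end{align*}
where the bracket is an indicator. Both are sparse, by (ii) and the
injectivity of $\alpha$. Exactly one of $\epsilon^q_{ij}$ and
$\epsilon^q_{ji}$ equals $\beta_q$, which gives the required condition on
$Q$. The map $p+h\delta$ is (\ref{p}) with the new positions. The two terms
added to $b$ in (\ref{newb}) sum to
\[
\sum_{i\ne j}\sum_q\omega_q(i,j)
\Big(\phi_i(\beta_q,\alpha_j)+[\beta_q\ne\epsilon^q_{ij}]\,
\delta\phi_i(\epsilon^q,\alpha_j)\Big)\,\delta\phi'_j(\epsilon^q,\alpha_i).
\]
The expression in parentheses equals $\phi_i(\epsilon^q_{ij},\alpha_j)$. So
this is the stated change of $c_{ij}$ in (\ref{b}).

(2) The change in each $c_{ij}$ is a cycle, hence a sum of distinct squares
of $\Lambda$. Consider one square and one pair $\{i,j\}$. The resulting
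change in $b$ is symmetric, by (\ref{leibniz}). It involves only two copies
of the square: the one in layer $i$ at $\alpha_j$, and the one in layer $j$
at $\alpha_i$. It vanishes when $\phi'$ is constant on each copy, and so
also when $\phi$ is. It therefore equals $Q(\delta\phi,\delta\phi')$ for a
symmetric form $Q$ on those eight links.

Sum these forms over all squares and pairs. A link $(i;\epsilon,a)$ takes
part only for the one $j$ with $\alpha_j=a$, and only for the $O(1)$ squares
containing $\epsilon$. The sum is sparse, and Claim \ref{shear} applies with
$h=0$.

(3) Let $W$ be the symplectic map of the gates, and apply $W\otimes1$ to
$P\otimes M$. This is a product of gates on disjoint sets of at most four
qubits, such as $(q;u,v)$, $(q;v,u)$, $(q';u,v)$, $(q';v,u)$. It preserves
$\cS$. Since $\beta_q=\beta_{q'}$ for each pair, it turns (\ref{p}) into the
same expression for the checks $W\sigma_i$. It also preserves
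$\omega_q+\omega_{q'}$, so $c$ and $b$ need no change.

In (1) and (2) the vector $y+p\phi$ is unchanged, and in (3) it is
multiplied by $W\otimes1$. The statement on labels follows.
\end{proof}

The other three moves grow the layers out of a sparse code.

\begin{claim}\label{grow}
Let the base code be sparse and $c=0$. Each of the following is carried out
by a move.
\begin{enumerate}
\item[(4)] With $\Lambda$ a point, shift each $\alpha_i$, for any set of
checks, along an edge $e_i$.
\item[(5)] With $\Lambda$ a point, attach $O(1)$ new leaves to each vertex
of $\Gamma$.
\item[(6)] Attach $O(1)$ new leaves to each vertex of one factor of
$\Lambda$.
\end{enumerate}
\end{claim}
\begin{proof}
Here $b=0$. In (4) and (5) we have
$p\phi=\sum_i\sigma_i\otimes(\phi_i\otimes\alpha_i)$, which lies in the
isotropic space $\sigma\otimes M$. So if $h$ also takes values in
$\sigma\otimes M$, Claim \ref{shear} applies with $Q=0$ and leaves $b=0$.

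(4) Take $hx=\sum_i\sigma_i\otimes(x(i;\cdot)\otimes e_i)$, summed over the
shifted checks. This map is sparse because the base code is. Let $p'$ be the
map for the new placement. Then
\[
(p+h\delta)\phi=p'\phi+\sum_i\sigma_i\otimes\Delta(\phi_i\otimes e_i).
\]
The last sum lies in $\cS$ and is orthogonal to $\sigma\otimes M$. It can be
absorbed into $s$ in (\ref{code}), so $S(p+h\delta,0)=S(p',0)$.

(5) We describe the inverse move. Let each new leaf $\ell$ be attached to
the old vertex $\ell^-$ by the edge $e_\ell$. Let $J$ be the involution of
$\mathcal V$ that fixes the new leaves and adds to each old vertex its new
leaves. Then $J^T$ fixes the old vertices and sends $\ell$ to
$\ell+\ell^-$. Act on $M$ by $J\otimes J^T$ on the first summand and by the
identity on the second. This preserves the form. It is a constant-depth CNOT
circuit, being the product of $J\otimes1$ and $1\otimes J^T$.

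After the substitution $\phi_i\to J\phi_i$, the resulting code is given by
the original formulas with $\delta,\partial$ replaced by
$\tilde\delta=\delta J$ and $\tilde\partial=J^T\partial$. On old vertices
and edges these are the maps of the old tree, while
$\tilde\delta\ell=e_\ell$ and $\tilde\partial e_\ell=\ell$.

Next apply Claim \ref{shear} with
$h(i;e_\ell)=\sigma_i\otimes(\ell\otimes\alpha_i)$ and $h=0$ on old links.
This cancels the dependence of $p$ on the values $\phi_i(\ell)$. The code is
now a direct sum of three parts: the layered code of the old tree, the
checks $X$ on the new links, and the patch checks indexed by $v\otimes e$
with $v$ or $e$ new.

These last checks act only on new patch qubits. They are independent and as
numerous as those qubits, so they define a CSS state. Each of its $X$ checks
contains a qubit that lies in no other $X$ check. This qubit is
$(q;e_\ell,e)$ if $v=\ell$, and $(q;v,\ell)$ if $v$ is old and $e=e_\ell$.
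CNOTs from these qubits to the rest of their checks reduce the state to a
product state in constant depth.

(6) Write each layer as the product of the growing tree with a graph $K$.
For a new leaf $\ell$, the new links are rungs $(e_\ell,\kappa)$, one for
each vertex $\kappa$ of $K$, and copies $(\ell,\eta)$, one for each edge
$\eta$ of $K$. Start the rungs in $\ket+$ and the copies in $\ket0$. The
enlarged code has the form (\ref{code}), with $\delta\phi$ replaced by
$(\delta\phi,t,0)$ for an arbitrary rung vector $t$, and likewise for
$\delta\phi'$.

Apply CNOTs to each copy $(\ell,\eta)$ from the old link $(\ell^-,\eta)$ and
from the two rungs at the ends of $\eta$. This sends $(\delta\phi,t,0)$ to
$\delta\tilde\phi$, where $\tilde\phi$ extends $\phi$ by
$\tilde\phi(\ell,\kappa)=\phi(\ell^-,\kappa)+t(e_\ell,\kappa)$. Every
function on the enlarged layers arises in this way. The circuit preserves
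the products $z\cdot x$, and $p$ depends only on the old vertices. So the
result is (\ref{code}) for the enlarged layers.
\end{proof}

\section*{V. Encoding and code switching}

We now need a shallow circuit that takes one base code to the other. It must
be local on $\Lambda$, and it must act as the identity on its work qubits
whatever their state, so that their checks are sparse again at the end. We
use a mesh of trees \cite{leighton}, together with the fact that a Clifford
operation needs only a constant number of commuting stages
\cite{commuting}.

\begin{claim}\label{mesh}
Let $\Lambda_0$ be a tree on the vertices $1,\dots,n$ with diameter
$R\geq1$, and let $\Lambda=\Lambda_0\times\Lambda_0$. Put data qubit $j$ at
$(j,j)$, and two work qubits at every vertex. For every symplectic map $W$
of the data, $W\oplus1$ has a Clifford circuit of depth $O(R)$ whose
two-qubit gates join equal or adjacent vertices.
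\end{claim}
\begin{proof}
Call the two work qubits at a vertex its row and column qubits. In each row
$\{j\}\times\Lambda_0$, sweep outward from $(j,j)$, adding each row qubit to
its children by CNOTs. Do the same with the column qubits in each column
$\Lambda_0\times\{l\}$, starting from $(l,l)$. Given a binary matrix $A$,
apply a controlled-$Z$ between the work qubits at $(j,l)$ whenever
$A_{jl}=1$, and then undo the sweeps.

This is a diagonal gate $(-1)^{B(u,v)}$, where $B$ is bilinear in the row
bits $u$ and the column bits $v$. For a string $x$ placed on the diagonal
vertices, $B(x,x)=x^TAx$. Apply the gate four times, temporarily adding the
data $x$ to neither, one or both sets of diagonal work qubits. The total
exponent is
\[
B(u,v)+B(u+x,v)+B(u,v+x)+B(u+x,v+x)=x^TAx .
\]
So any controlled-$Z$ circuit on the data takes depth $O(R)$ and leaves the
work qubits alone.

With phase and Hadamard gates we obtain both kinds of symplectic shear by a
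symmetric matrix. For invertible symmetric $A$,
\[
\begin{pmatrix}1&A\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\A^{-1}&1\end{pmatrix}
\begin{pmatrix}1&A\\0&1\end{pmatrix}
=\begin{pmatrix}0&A\\A^{-1}&0\end{pmatrix},
\]
which is the CNOT circuit $x\mapsto Ax$ up to Hadamard gates. Over any
field, an invertible matrix is a product of two invertible symmetric
matrices \cite{taussky}, so we obtain all CNOT circuits. Finally, every
Clifford operation is a product of eleven stages, each consisting only of
Hadamard gates, only of phase gates or only of CNOTs \cite{aaronson}.
\end{proof}

\begin{proof}[ of Theorem \ref{main}]
Choose independent generators from $G$ and from $G'$. Add the $2n^2$ work
qubits of Claim \ref{mesh}, each with the check $Z$. This gives sparse base
codes $\sigma,\sigma'$ on $N=n+2n^2$ qubits, with distances $d,d'$. Let
$\Lambda_0$ and $\Gamma$ be balanced binary trees with $n$ and $N$ vertices.

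We \emph{unfold} $\sigma$ in four stages, starting from the base code, for
which both graphs are single points.
\begin{enumerate}
\item Grow $\Gamma$ from its root, level by level, using move (5).
\item Send the checks from the root to distinct vertices of $\Gamma$, using
move (4).
\item Grow $\Lambda=\Lambda_0\times\Lambda_0$, using move (6).
\item Send each base qubit to its position in Claim \ref{mesh}, using
move (1).
\end{enumerate}
The base code is sparse, and $c=0$ until $\alpha$ is injective, so every
placement is admissible. Unfold $\sigma'$ in the same way, with the same
$\alpha$ and $\beta$.

Choose a symplectic map $W$ of the data that takes the chosen generators of
$G$ to those of $G'$, in order. By completing symplectic bases, we may
prescribe the isomorphism that $W$ induces on logical operators. Starting
from the unfolded $\sigma$, run the circuit of Claim \ref{mesh} on the base
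code. A gate between adjacent vertices is done by moves (1), (3) and (1)
again. Each vertex holds $O(1)$ base qubits throughout, so the placements
remain admissible.

At the end the base checks are the $\sigma'_i$, and $\alpha,\beta$ are as
before. The sets $c_{ij}$ thus have the same boundaries as in the unfolded
$\sigma'$, and one move (2) makes them equal. Now reverse the unfolding of
$\sigma'$.

The two unfoldings induce symplectic isomorphisms of logical operators that
do not depend on $W$. By Claim \ref{dense}, the middle part acts on labels
as $W$. We can therefore choose $W$ so that the whole sequence acts on
logical operators as $U$ does. To restore signs, give every intermediate
check the sign with which it stabilizes the current code. A final layer of
Pauli gates corrects the signs of the last checks, ancillas and logical
operators.

The number of moves is $O({\rm diam}\,\Gamma+{\rm diam}\,\Lambda_0)
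=O(\log n)$. The patches use $O(N\nu^2)$ qubits and the layers use
$O(Nn^2\nu)$, both $O(n^6)$. Every code in the sequence is sparse, by Claim
\ref{sparse}. By Claim \ref{logical}, its distance is at least $\min(d,d')$
while $\Lambda$ is a point, and at least $\nu/2\ge n$ otherwise. Claim
\ref{gadget} now gives (a), (c), (d) and (e), and gives (b) except that the
interaction graph may change with time.

To fix the graph, swap all qubits into a fresh register after each move, and
back into the original register at the end. These swaps are moves too. Use
fresh helpers for every gate. Each qubit then interacts with others during
only $O(1)$ moves, so the union of all interaction graphs has bounded
degree. This multiplies the number of qubits by $O(\log n)$.
\end{proof}

\section*{VI. Lattices and optimality}

The toric code result of \cite{siu} uses geometrically local interactions.
A general version holds if the ancillas may occupy extra dimensions.

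\begin{theorem}\label{lattice}
Fix $D$. Suppose the qubits of Theorem \ref{main} lie in a $D$-dimensional
box of side $L$, with $O(1)$ per site, and all checks of $G$ and $G'$ have
diameter $O(1)$. Then a path with properties (a)--(e) exists with $T=O(L)$,
in which all terms have diameter $O(1)$. It lives in an $8D$-dimensional box
of side $O(L)$, with $O(1)$ qubits per site, that contains the original box
as a slice.
\end{theorem}
\begin{proof}
Take $\Lambda_0$ and $\Gamma$ to be breadth-first trees, with $n$ and $N$
vertices, in boxes of side $O(L)$ and dimensions $D$ and $2D$. Root them at
the origin, which is a corner of each box. The sequence of Section V then
has $O(L)$ moves.

Extend the original box to dimension $2D$ and side $O(L)$, and give the work
qubits distinct sites in it. Let $r_q$ be the site of base qubit $q$, and
let $r_i$ be the site of some qubit in check $i$. For $u,v\in\Gamma$, let
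$[u,v]\in\mathbb Z^{4D}$ consist of their coordinatewise minimum and
maximum. This map is symmetric, Lipschitz and $O(1)$-to-one. Representing
each edge by an endpoint, place patch qubits and links at
\[
(q;u,v)\mapsto\big(r_q,\ \beta_q,\ [u,v]\big),\qquad
(i;r,v)\mapsto\big(r_i,\ r,\ [v,\alpha_i]\big).
\]
From the formulas of Sections III and IV, every check and gate has bounded
diameter provided that two conditions hold. First, $r_q$ is near $r_i$
whenever $\sigma_{qi}\ne0$. Second, $r_i$ is near $r_j$ whenever
$c_{ij}\neq0$. Both hold during an unfolding, because there $c_{ij}\ne0$
only for overlapping checks. The density of qubits is bounded, because only
$O(1)$ of the $r_q$ and $r_i$ coincide at any site.

After the unfolding, $\alpha$ is injective and $\beta$ is $O(1)$-to-one. The
last $6D$ coordinates alone then keep the density bounded. We may therefore
contract all $r_q$ and $r_i$ to the origin in $O(L)$ steps, each of which
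lowers by one the largest value allowed for a coordinate. No distance
increases in this process. Once it is complete, the two conditions hold
trivially, and we run the middle part. We then reverse the contraction and
the unfolding for $\sigma'$.

In every step the assigned positions change by $O(1)$. With $O(1)$ spare
qubits per site, such a change is a constant-depth circuit of local swaps,
and hence a move. Helpers return to $\ket0$ and can be reused. The lattice
fixes the interaction graph, so no fresh registers are needed.
\end{proof}

Both times are optimal, by the argument of \cite{bhv}. Recall that a set of
qubits is correctable if every operator on it acts as a scalar when
projected to the code.

\begin{claim}\label{lower}
Let an evolution obeying (b) encode a bare qubit into a code of distance $d$
in time $T$. Then $T+1=\Omega(\log d)$. If the evolution is geometrically
local and all regions of diameter at most $L'$ are correctable, then
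$T+1=\Omega(L')$.
\end{claim}
\begin{proof}
Evolve the operator $Z$ of the bare qubit. It has expectation values $+1$
and $-1$ on the images of $\ket0$ and $\ket1$. By the Lieb--Robinson bound
\cite{bhv}, it is within $1/2$ in norm of an operator supported in a ball of
radius $O(T+1)$. That operator distinguishes the two code states, so the
ball is not correctable. This proves the second assertion. The ball contains
at most $e^{O(T+1)}$ qubits, which proves the first.
\end{proof}

Thus $\Theta(\log n)$ is the optimal encoding time for every LDPC family
with $d=n^{\Omega(1)}$. On lattices, $\Theta(L)$ is optimal for every family
with correctable regions of diameter $\Omega(L)$, such as the toric code.

The class of codes cannot be enlarged either. The argument follows the one
for graph states in \cite{vandennest}.

\begin{claim}\label{converse}
Suppose a stabilizer code, together with any number of ancillas in $\ket0$,
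is the full ground space of a Hamiltonian whose terms act on $O(1)$ qubits
each, with each qubit in $O(1)$ terms. Then the code has a sparse list of
checks.
\end{claim}
\begin{proof}
Let $S$ be the stabilizer group, ancillas included. Let $S_0$ be generated
by those elements of $S$ that are supported within a single term. The
maximally mixed states on the codes of $S$ and $S_0$ have the same marginal
on every term, and hence the same energy. So the code of $S_0$ lies in the
ground space, and $S_0=S$. Choose $O(1)$ generators for each term, and
delete their $Z$ factors on the ancillas.
\end{proof}

Together with Theorem \ref{main}, this shows that a stabilizer state can be
reached from a product state through unique gapped ground states of
bounded-degree Hamiltonians if and only if it has sparse generators.

\section*{VII. Discussion}

LDPC codes with suitable soundness properties define stable phases of matter
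\cite{stability}, and Claim \ref{lower} shows that a code of growing
distance cannot be undone in constant time. Theorem \ref{main} says how much
time is needed to erase every such distinction. Once paths of logarithmic
length and polynomially many ancillas are allowed, the ground state
degeneracy is the only invariant of a sparse stabilizer Hamiltonian.

The generality has a cost. The bound $O(n^6\log n)$ on ancillas is far from
practical, and Theorem \ref{lattice} uses extra dimensions. For the planar
toric code the special-purpose paths of \cite{siu,cesare} remain much
cheaper. We do not know whether every local stabilizer code has a gapped
encoding path within its own dimension, or whether a nearly linear number of
ancillas suffices on general graphs.

A constant gap and a large distance also do not by themselves give a noise
threshold. It would be useful to know whether the layers can be chosen so
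that the stability conditions of \cite{stability} hold along the whole path.
Finally, the moves rely on linearity over $\mathbb F_2$. Whether they have
analogues for non-Abelian commuting Hamiltonians is open.

\end{document}
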